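# A short proof that the solvable radical of a group isospectral to a simple group is nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Grechkoseeva and Vasil'ev proved that a nonsolvable finite group with the same element orders as a simple group $L\ne A_{10}$ has nilpotent solvable radical. We give a shorter proof. It treats all groups of Lie type with connected prime graph by one argument about three primes, and it uses no recognition theorem for sporadic groups or groups of Lie type.

## 1. Introduction

All groups are finite. Write $\omega(G)$ for the set of element orders of $G$ and $\pi(G)$ for the set of prime divisors of $|G|$. The *prime graph* of $G$ has vertex set $\pi(G)$. Distinct primes $a,b$ are adjacent, written $a\sim b$, if $ab\in\omega(G)$.

**Theorem 1** (Yang, Grechkoseeva, Vasil'ev [YGV]). *Let $L\neq A_{10}$ be a nonabelian simple group, and let $G$ be a nonsolvable group with $\omega(G)=\omega(L)$. Then the solvable radical $K$ of $G$ is nilpotent.*

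### Previous work

The only proof I know is that of [YGV], which is also the source cited in the survey [Sur]. The recent solution of the recognition problem [GSV] shows that $K=1$ for most $L$, but it relies on the nilpotency of $K$ (see Lemma 2.15 there).

The proof in [YGV] has three stages.

1. It quotes the recognition theorems for sporadic, alternating and exceptional groups, and for classical groups of characteristic 2 or of large dimension.
2. It quotes further theorems, on composition factors and on covers, to reduce to the case where $G$ has a composition factor of Lie type in a characteristic different from that of $L$.
3. It analyses this case. The groups $L_4^\pm(q)$ and $L_6^\pm(q)$ need a separate argument, with numerical comparisons of exponents.

### What is new

Of the results just listed in stages 1 and 2, we keep only the theorem on alternating groups. No dimension needs separate treatment, and no exponents are estimated. In their place we prove a criterion that does not mention $L$.

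Call $(r,s,w)$ a *separating triple* for $G$ if $r,s,w$ are distinct, pairwise nonadjacent primes in $\pi(G)$ such that:

- **(T1)** $s$ and $w$ are odd, and $s\not\sim2$;
- **(T2)** $s$ and $w$ have no common neighbour;
- **(T3)** $r\not\equiv1\pmod w$.

**Theorem 2.** *Let $K$ be the solvable radical of a group $G$, and let $G/K$ be almost simple with socle $S=H/K$. Suppose that $(r,s,w)$ is a separating triple for $G$, that $s$ does not divide $|K|\,|G:H|$, and that at most one of $r,w$ does. Then $K$ is nilpotent.*

The criterion applies because of the following fact.

**Proposition 3.** *Every simple group of Lie type with connected prime graph has a separating triple.*

The proof of Theorem 2 reduces to a statement about complex representations, which we prove in Section 5.

**Proposition 4.** *Let $S$ be a nonabelian simple group. Let $r,s\in\pi(S)$ be distinct and nonadjacent, with $s$ odd and $s\not\sim 2$. Then in every nonzero $\mathbb CS$-module, some element of order $r$ or $s$ fixes a nonzero vector.*

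### Credit

Step 2 in Section 3 is the argument of [GVZ, Lemma 2.9]. The pair $s,w$, the Frattini argument for cyclic Sylow subgroups, and the use of parabolic subgroups all appear in [YGV]. Lemma 5 uses standard methods of Green and Thompson. Eigenvalues of elements of cyclic Sylow subgroups were studied in much greater depth by Zalesskii [Za], whose results we do not use.

## 2. Quoted results

We use the classification of finite simple groups, with standard data on their automorphisms, tori and smallest character degrees [At, GLS, Lü].

We also use the following three results, all of which are inputs to [YGV] as well.

**(Q1)** (Gruenberg–Kegel, Williams [Wi], Kondrat'ev [Ko].) A nonsolvable group with disconnected prime graph is either a Frobenius group or an extension of a nilpotent group by an almost simple group. The following simple groups have disconnected prime graph:

- the sporadic groups, the Tits group, and the exceptional groups other than $E_7(q)$;
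- $L_2(q)$, $L_3(q)$, $U_3(q)$ and $S_4(q)$;
- $L_6(2)$, $L_7(2)$, $U_4(2)$, $S_6(2)$, $S_8(2)$ and $O_8^\pm(2)$.

**(Q2)** (Vasil'ev [Va], Vasil'ev–Gorshkov [VG].) Let $\omega(G)=\omega(L)$ with $L$ nonabelian simple. Suppose that the prime graph has three pairwise nonadjacent vertices, and an odd vertex not adjacent to 2. Let $K$ be the solvable radical of $G$. Then $G/K$ is almost simple, with socle $H/K$ say. The number $|K|\,|G:H|$ is divisible by at most one of any three pairwise nonadjacent vertices, and by no odd vertex that is not adjacent to 2.

**(Q3)** (Gorshkov [Go].) If $\omega(G)=\omega(A_n)$ with $n\ge5$ and $n\ne6,10$, then $G\cong A_n$.

Finally, we use four textbook facts.

**(F1)** (Thompson.) A group with a fixed-point-free automorphism of prime order is nilpotent.

**(F2)** Let an $\ell$-group, with $\ell$ odd, act on a nontrivial group or a nonzero complex vector space. If all its elements of order $\ell$ are fixed-point-free, then it is cyclic.

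**(F3)** (Hall–Higman–Shult; see [Fl, Lemma 3.10].) Let $g$, of prime order $\ell$, act nontrivially on a $t$-group $U$, where $t\neq\ell$. Let $U\langle g\rangle$ act on a vector space of characteristic different from $t$, with $U$ faithful. Then $g$ fixes a nonzero vector, except possibly when $U$ is a nonabelian 2-group and $\ell$ is a Fermat prime.

**(F4)** (Transfer.) A perfect group with abelian Sylow $\ell$-subgroups has no central element of order $\ell$.

## 3. Proofs of the theorems

In this section we assume Propositions 3 and 4. Note that primes adjacent in a section of $G$ are adjacent in $G$.

### Proof of Theorem 2

Suppose that $K$ is not nilpotent. By hypothesis, $s\in\pi(S)\setminus\pi(K)$.

**Step 1: $w$ divides $|H|$.**

Otherwise $w$ divides $|G:H|$. Then $r\in\pi(S)$, and $G/K$ contains an automorphism $\varphi$ of $S$ whose order $w$ is prime to $|S|$. By [GLS, Theorem 7.1.2], $S$ is a group of Lie type ${}^d\Sigma(u^w)$ and $\varphi$ is conjugate to a field automorphism. So $C_S(\varphi)$ contains a copy of ${}^d\Sigma(u)$.

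The prime divisors of the orders of these two groups are those of $f(u^w)$ and $f(u)$ respectively. Here the order polynomial $f$ is a power of the variable times a product of cyclotomic polynomials. By (T3), either $r\mid u$, or $u$ and $u^w$ have the same order modulo $r$. In both cases $r\mid f(u^w)$ implies $r\mid f(u)$. Hence $r\sim w$, a contradiction.

**Step 2: $w$ divides $|K|$.**

Otherwise $s,w\in\pi(S)\setminus\pi(K)$. Since $K$ is not nilpotent, it acts nontrivially on some chief factor $E$ of $H$ below $K$. Choose a chief factor $T=K_1/C_K(E)$ of $H$ with $K_1\le K$. Then $E$ is an elementary abelian $a$-group and $T$ is an elementary abelian $t$-group, for some $a,t\in\pi(K)$. We have $a\ne t$, because $T$ is faithful on the irreducible $H$-module $E$.

If $C_H(T)\not\le K$, then $H=KC_H(T)$, so $t$ is adjacent to both $s$ and $w$. If $C_H(T)\le K$, then elements of orders $s$ and $w$ act nontrivially on $T$. By (F3) they have nontrivial fixed points on $E$, so $a$ is adjacent to both $s$ and $w$. Each case contradicts (T2).

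It follows from the hypothesis that $r\in\pi(S)\setminus\pi(K)$.

**Step 3: $w$ does not divide $|S|$.**

By (F1), applied to an element of order $s$ acting on $K$, some $t\in\pi(K)$ is adjacent to $s$. Then $t$ is odd, $t\neq w$ and $t\not\sim w$.

Take a minimal normal subgroup of a Hall $\{t,w\}$-subgroup $D$ of $K$. It is a $t$-group or a $w$-group, and a Sylow subgroup $Q$ of $D$ for the other prime acts fixed-point-freely on it. By (F2), $Q$ is cyclic.

The Frattini argument gives $H=KN_H(Q)$. Since $\operatorname{Aut}Q$ is abelian and $S$ is perfect, $H=KC_H(Q)$. So the prime dividing $|Q|$ is adjacent to every other prime in $\pi(S)$. As $w\not\sim s$, this prime is $t$. As $t\not\sim w$, we conclude that $w\notin\pi(S)$.

**Step 4: a complex representation of $S$.**

Let $W$ be a Sylow $w$-subgroup of $K$. By Steps 2 and 3, it is a nontrivial Sylow subgroup of $H$. By the Frattini argument and the Schur–Zassenhaus theorem, $N_H(W)$ has a $w'$-subgroup $X$ with $H=KX$. Choose $X$ minimal and put $R=X\cap K$. Then $X/R\cong S$, and every proper normal subgroup of $X$ lies in $R$. In particular, $X$ is perfect.

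Elements of $X$ of order $r$ or $s$ are fixed-point-free on the $\mathbb F_wX$-module $\Omega_1(Z(W))$. Since $w\nmid|X|$, the Brauer character of this module is the character of a $\mathbb CX$-module $V\neq0$. The same elements are fixed-point-free on $V$. The kernel $Y$ of $V$ is therefore proper, so $Y\le R$.

Suppose that $Y<R$. Let $A\le R/Y$ be a minimal normal subgroup of $X/Y$. It is an abelian $\ell$-group for some prime $\ell\ne s,w$. By (F3), an element of order $s$ centralizes $A$. This has two consequences.

- The normal subgroup $C_X(A)$ is not contained in $R$. So $A$ is central in $X/Y$.
- We have $\ell\sim s$, so $\ell$ is odd and $\ell\not\sim w$. By (F2) applied to $W$, the Sylow $\ell$-subgroups of $X$ are cyclic.

Together these contradict (F4). Hence $Y=R$, and $V$ is a $\mathbb CS$-module. Since $r,s\nmid|R|$, every element of $S$ of order $r$ or $s$ lifts to an element of $X$ of the same order, and so is fixed-point-free on $V$. This contradicts Proposition 4. ∎

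### Proof of Theorem 1

The groups $G$ and $L$ have the same prime graph.

Suppose that it is disconnected. By (Q1), we need only exclude the case where $G$ is a nonsolvable Frobenius group. By Zassenhaus's theorem, the complement then has a subgroup $SL_2(5)\times Z$ of index at most 2, with $(|Z|,30)=1$. Let $s$ be a prime dividing the order of the kernel. Then $3,5,s$ are pairwise nonadjacent, $s$ is odd, $s\not\sim2$, and $s$ divides $|K|$. This contradicts (Q2).

Suppose that the graph is connected. By (Q1), $L$ is neither sporadic nor $A_6\cong L_2(9)$. If $L$ is alternating, then $K=1$ by (Q3). Otherwise $L$ is of Lie type, and $G$ has a separating triple by Proposition 3. By (Q2), Theorem 2 applies. ∎

## 4. Proof of Proposition 3

Let $L$ be defined over $\mathbb F_q$, of characteristic $p$. Write $L_n^+=L_n$ and $L_n^-=U_n$.

For $i\ge3$, let $\rho_i(z)$ denote a prime modulo which $z=\pm q$ has order $i$. Such a prime is odd. By Zsigmondy's theorem it exists unless $(z,i)=(2,6)$ or $(-2,3)$.

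By (Q1), $L$ belongs to one of the families below. The primes we name exist, because the two exceptions affect only the groups in the last line of (Q1). The centralizers we describe are standard. For classical groups they can be read off from the eigenvalues on the natural module. The resulting adjacencies, including those for $E_7(q)$, are also recorded in [VV].

First let $L$ be in the following table.

| $L$ | $a$ | $b$ | $A$ | $B$ | $d=\gcd(A,B)$ |
|---|---|---|---|---|---|
| $L_n^\varepsilon(q)$, $n\ge4$ | $\rho_n(\varepsilon q)$ | $\rho_{n-1}(\varepsilon q)$ | $\frac{q^n-\varepsilon^n}{q-\varepsilon}$ | $q^{n-1}-\varepsilon^{n-1}$ | $(n,q-\varepsilon)$ |
| $S_{2n}(q)$, $O_{2n+1}(q)$, $O^+_{2n+2}(q)$, $n\ge3$ odd; $E_7(q)$, $n=7$ | $\rho_n(q)$ | $\rho_n(-q)$ | $q^n-1$ | $q^n+1$ | $(2,q-1)$ |
| $O_{2n}^\varepsilon(q)$, $n\ge5$ odd | $\rho_n(\varepsilon q)$ | $\rho_{2n-2}(q)$ | $q^n-\varepsilon$ | $(q^{n-1}+1)(q+\varepsilon)$ | $(4,q-\varepsilon)$ |

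Elements of orders $a$ and $b$ are regular semisimple. Their centralizers in $L$ are maximal tori, of orders $A/d$ and $B/d$. (For $O^+_{2n+2}(q)$ there are further factors $(q-1)/d$ and $(q+1)/d$ respectively, which add no new primes.)

The numbers $A/d$ and $B/d$ are coprime to each other and to $p$. So $p,a,b$ are pairwise nonadjacent, and $a,b$ have no common neighbour. In particular, one of $a,b$ is not adjacent to 2. Call it $s$, call the other $w$, and put $r=p$. Condition (T3) holds because $q\not\equiv1\pmod w$.

There remain $S_{2n}(q)$, $O_{2n+1}(q)$ and $O_{2n}^-(q)$ with $n\ge4$ even. Put
$$s=\rho_{2n}(q),\qquad \{r,w\}=\{\rho_{n-1}(q),\rho_{n-1}(-q)\},\qquad r<w.$$
Then (T3) is clear. An element of order $s$ has centralizer of order $(q^n+1)/(2,q-1)$. Since $n$ is even, this number is odd and coprime to $p(q^{2n-2}-1)$.

The primes dividing the order of the centralizer of an element of order $\rho_{n-1}(\pm q)$ divide $p(q^2-1)(q^{n-1}\mp1)$. So $r\not\sim w$, and $r$, $w$ and all their neighbours divide $p(q^{2n-2}-1)$. The remaining conditions follow. ∎

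## 5. Proof of Proposition 4

The main tool is the following bound.

**Lemma 5.** *Let $X$ be a group with cyclic Sylow $\ell$-subgroups. Let $x\in X$ have order $\ell$ and abelian centralizer $C$. If $x$ is fixed-point-free on an irreducible $\mathbb CX$-module $V$, then*
$$\dim V\le(1-1/\ell)\,|C|.$$

*Proof.* Let $P=\langle g\rangle$ be a Sylow $\ell$-subgroup with $x=g^{|P|/\ell}$, and put $N=N_X(\langle x\rangle)$. Then $P\le C$, $P\trianglelefteq N$, and $N/C$ is cyclic.

The module $V$ has an indecomposable reduction $M$ over $k=\overline{\mathbb F}_\ell$ [Th]. (Reduce a lattice that is an image of a projective indecomposable lattice; the reduction has simple head.) The element $\nu=1+x+\dots+x^{\ell-1}$ annihilates $V$, and hence $M$. So the restriction $M_N$ has no nonzero projective summand.

Since $P\le N$, the module $M$ is a summand of $\operatorname{Ind}_N^XM_0$ for some indecomposable $kN$-module $M_0$. For $h\notin N$, the group $N\cap N^h$ is an $\ell'$-group, because $\langle x\rangle$ is the only subgroup of order $\ell$ in $N$. By Mackey's formula, $(\operatorname{Ind}_N^XM_0)_N$ is the direct sum of $M_0$ and a projective module. Hence $M_N\cong M_0$.

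Indecomposable modules for a group with a normal cyclic Sylow $\ell$-subgroup are uniserial [Al, §§5–6]. So the semisimple $k[N/P]$-module $M/(g-1)M$ is simple. Since $N/C$ is cyclic, Clifford's theorem shows that its restriction to the abelian group $C/P$ is a sum of distinct linear characters.

Thus $g$ has at most $|C:P|$ Jordan blocks on $M$. Each has size at most $(1-1/\ell)|P|$, because $\nu=(g-1)^{(1-1/\ell)|P|}$ in $kP$. ∎

Now suppose that Proposition 4 fails. Then all elements of order $r$ or $s$ are fixed-point-free on some irreducible $\mathbb CS$-module $V$, which is necessarily faithful. A fixed-point-free involution would act as $-1$ and be central, so $r$ is odd. By (F2), the Sylow $r$- and $s$-subgroups of $S$ are cyclic.

Let $\delta(S)$ be the least degree of a nontrivial irreducible character of $S$. By Lemma 5,
$$\delta(S)<|C_S(y)|\quad\text{whenever $y$ has order $r$ or $s$ and $C_S(y)$ is abelian.}\tag{1}$$
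Fix $x\in S$ of order $s$. Its centralizer has odd order.

### Alternating groups

Let $\ell=\min(r,s)$. Then $S$ contains $A_{\ell+2}$, in which an $\ell$-cycle generates a self-centralizing Sylow subgroup. Lemma 5, applied to a constituent of the restriction of $V$, gives $\delta(A_{\ell+2})<\ell$. But $\delta(A_m)\ge m-2$ for all $m\ge5$.

### Sporadic groups, $G_2(3)$, ${}^3D_4(2)$ and ${}^2F_4(2)'$

We read two facts from [At].

- Since $s\not\sim2$, we have $C_S(x)=\langle x\rangle$ unless $(S,s)$ is $(M_{23},5)$, $(Th,13)$ or $(\mathbb M,29)$. In those cases $C_S(x)$ is cyclic of order $3s<\delta(S)$.
- The degree $\delta(S)$ is at least the largest prime in $\pi(S)$, unless $S$ is $M_{11}$ or $M_{23}$.

By (1), only $M_{11}$ and $M_{23}$ remain, with $\delta(S)=10$ and $22$ respectively. In $M_{11}$, the prime $\min(r,s)$ is 5, with centralizer of order 5. In $M_{23}$, it is 5, 7 or 11, with cyclic centralizer of order 15, 14 or 11. Each case contradicts (1).

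### The other exceptional groups

Write $S=\mathbf G^\sigma/Z$, where $\mathbf G$ is a simply connected simple algebraic group, $\sigma$ is a Steinberg endomorphism, and $Z$ is the centre of $\mathbf G^\sigma$. Since the Sylow $s$-subgroups of $S$ are cyclic, $s$ is not the characteristic and does not divide $|Z|$. Hence $C_S(x)=\mathbf C^\sigma/Z$, where $\mathbf C$ is the centralizer of a semisimple element of $\mathbf G$. By Steinberg's theorem, $\mathbf C$ is connected and reductive.

If $\mathbf C$ were not a torus, the longest element of its Weyl group would give an involution in a section of $C_S(x)$. So $\mathbf C$ is a maximal torus, and $C_S(x)$ is abelian. The orders of maximal tori and the degrees in [Lü] give the following bounds.

| $S$ | $\lvert C_S(x)\rvert\le$ | $\delta(S)\ge$ |
|---|---|---|
| ${}^2B_2(u)$, $u\ge8$ | $u+\sqrt{2u}+1$ | $(u-1)\sqrt{u/2}$ |
| ${}^2G_2(u)$, $u\ge27$ | $u+\sqrt{3u}+1$ | $u^2-u+1$ |
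| $G_2(u)$, $u\ge4$ | $(u+1)^2$ | $u^3-1$ |
| ${}^3D_4(u)$, $u\ge3$ | $(u^2+u+1)^2$ | $u^5-u^3+u$ |
| ${}^2F_4(u)$, $u\ge8$ | $(\sqrt u+1)^4$ | $u^5$ |
| $F_4(u)$ | $(u+1)^4$ | $u^8$ |
| $E_6(u)$, ${}^2E_6(u)$ | $(u+1)^6$ | $u^{10}$ |
| $E_7(u)$, $E_8(u)$ | $(u+1)^8$ | $u^{17}$ |

Every row contradicts (1).

### Classical groups

Let $S$ be classical over $\mathbb F_u$, of characteristic $v$. If $v=2$, we regard $O_{2n+1}(u)$ as $S_{2n}(u)$. Let $\ell\in\{r,s\}$ with $\ell\ne v$.

Let $P$ be the stabilizer of a 1-space of the natural module, taken singular if there is a form. An element of order $\ell$ in $P$ acts nontrivially on $O_v(P)$, since $C_P(O_v(P))\le O_v(P)$. Unless $S$ is unitary, $O_v(P)$ is abelian or has odd order. So (F3) gives
$$\ell\nmid|P|,\quad\text{except possibly when $S$ is unitary and $\ell$ is a Fermat prime.}\tag{2}$$

**Linear groups.** Let $S=L_n(u)$. By (2), $\ell$ divides $|S:P|=(u^n-1)/(u-1)$. Also $\ell\nmid u-1$, since $P$ contains the images of the matrices $\operatorname{diag}(\zeta,\zeta^{-1},1,\dots,1)$. If $v\notin\{r,s\}$, the image of a Singer cycle of $SL_n(u)$ therefore has order divisible by $rs$, a contradiction.

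If $v\in\{r,s\}$, then the Sylow $v$-subgroups are cyclic, so $S=L_2(v)$. An element of order $\ell$ has cyclic centralizer of order $c=(v+1)/2$, and Lemma 5 gives $\delta(S)\le c-c/\ell$. But $\delta(S)=c$ if $c$ is odd. If $c$ is even, then $\delta(S)=c-1$ and $c/\ell\ge2$. Both cases are impossible.

**Groups with a form.** Here the Sylow $v$-subgroups are noncyclic, so what follows applies to both $\ell=r$ and $\ell=s$. Let $k$ be the Witt index. Put $\bar u=u^2$ if $S$ is unitary and $\bar u=u$ otherwise. We claim that
$$\ell\nmid\bar u^{\,i}-1\quad\text{for }1\le i\le k.\tag{3}$$

Suppose first that $k\ge2$; for orthogonal groups $k\ge3$. In the stabilizer of a maximal totally singular subspace, the group $SL_k(\bar u)$ normalizes an abelian $v$-subgroup. This subgroup is the space of symmetric, Hermitian or alternating $k\times k$ matrices, in the symplectic, unitary and orthogonal cases respectively. Only scalars act trivially on it. If (3) failed, $SL_k(\bar u)$ would contain a nonscalar element of order $\ell$, contrary to (F3).

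If $k=1$, then $S=U_3(u)$. If $\ell\mid u+1$, the Sylow $\ell$-subgroups are noncyclic. If $\ell\mid u-1$, an element $\operatorname{diag}(\zeta,1,\zeta^{-1})$ of order $\ell$ acts nontrivially on an abelian group of transvections, contrary to (F3). This proves (3).

If $S=U_n(u)$, the order of $-u$ modulo $\ell$ is at most $n\le 2k+1$. By (3), this order is odd and greater than 1, so $\ell$ is not a Fermat prime. Hence in all cases (2) shows that $\ell$ divides the number of singular points,
$$|S:P|=\frac{\bar u^{\,k}-1}{\bar u-1}\,(u^m+1).$$
Here $m=n$ for $S_{2n}(u)$, $O_{2n+1}(u)$ and $O_{2n}^-(u)$; $m=n-1$ for $O_{2n}^+(u)$; and $m$ is the odd one of $n-1,n$ for $U_n(u)$.

By (3), both $r$ and $s$ divide $u^m+1$, and neither divides $\bar u-1$. But $S$ has a cyclic torus of order $(u^m+1)/c$, where every prime divisor of $c$ divides $\bar u-1$. It comes from a Singer cycle of $Sp_{2m}(u)$, $\Omega_{2m}^-(u)$ or $SU_m(u)$. So $r\sim s$, a contradiction.

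This proves Proposition 4 and completes the proof of Theorem 1. ∎
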